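\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Nowhere-zero group flows in signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brewer Castano, McDonald and Nurse conjectured that every flow-admissible signed graph has a nowhere-zero $A$-flow for every abelian group $A$ with $|A|\geq 6$. We show that this is false, and we find the correct statement for all finite abelian groups except $\Z_7$: every flow-admissible signed graph has a nowhere-zero $A$-flow if and only if $|A|\geq 6$ and $|2A|\geq 3$. For each exceptional group of order at least $6$ we characterize the signed graphs that have a flow, except for $\Z_2\times\Z_4$, where we show that the problem is NP-complete. We also prove Bouchet's Conjecture for signed graphs with no three disjoint negative cycles, and for $3$-edge-connected signed graphs with no six.
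\end{abstract}

\section{Introduction}

All graphs here are finite, with loops and parallel edges allowed. Our subject is group-valued flows in signed graphs; the definitions are collected in Section~2.

Seymour \cite{Sey} proved that bridgeless graphs have nowhere-zero $6$-flows, and Bouchet \cite{Bou} conjectured the same for flow-admissible signed graphs. The bound $11$ of DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ} was recently lowered to $9$ by Han, Li, Luo and Zhou \cite{HLLZ}, and then to $8$ by Echeverr\'ia and Henderschedt \cite{EH}. Bouchet's Conjecture itself is known for signed graphs without long barbells \cite{LLSSZ} and for cyclically $5$-edge-connected cubic signed graphs \cite{Nur}, among other classes.

In an ordinary graph, whether a nowhere-zero $A$-flow exists depends only on $|A|$. This fails for signed graphs, so Seymour's theorem has a second natural analogue, which was proposed by Brewer Castano, McDonald and Nurse \cite{BMN}.

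\begin{conjecture}[\cite{BMN}]\label{conj}
If $A$ is an abelian group of order at least $6$, then every flow-admissible signed graph has a nowhere-zero $A$-flow.
\end{conjecture}

They proved this for $3$-edge-connected signed graphs when $|A|\neq 7$, in the stronger form of $A$-connectivity. Their proof uses only the order of $A$. We show that without the connectivity assumption the structure of $A$ matters, and we determine exactly how. Write $2A=\{2a: a\in A\}$.

\begin{theorem}\label{main}
Let $A$ be a finite abelian group with $|A|\neq 7$. Every flow-admissible signed graph has a nowhere-zero $A$-flow if and only if $|A|\geq 6$ and $|2A|\geq 3$.
\end{theorem}

The groups of order at least $6$ with $|2A|\le 2$ are $\Z_2^k$ for $k\geq 3$ and $\Z_2^k\times \Z_4$ for $k\geq 1$. Conjecture~\ref{conj} fails for all of them, and our second theorem describes how. A \emph{piece} of $G$ is a component of the graph obtained by deleting all bridges.

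\begin{theorem}\label{exceptional}
Let $G$ be a signed graph.
\begin{enumerate}[(i)]
\item For $k\geq 3$, $G$ has a nowhere-zero $\Z_2^k$-flow if and only if it has no bridge.
\item For $k\geq 2$, $G$ has a nowhere-zero $\Z_2^k\times\Z_4$-flow if and only if every balanced piece is incident with an even number of bridges.
\item If $G$ is flow-admissible and bridgeless, then it has a nowhere-zero $\Z_2\times\Z_4$-flow. Deciding whether an arbitrary flow-admissible signed graph has such a flow is NP-complete.
\end{enumerate}
\end{theorem}

In particular, for $|A|\neq 7$, Conjecture~\ref{conj} holds for all bridgeless signed graphs. Part (i) is just Jaeger's 8-Flow Theorem \cite{Jae}, since signs play no role in $\Z_2^k$. The main tool for (iii) also gives new cases of Bouchet's Conjecture, extending the result of \cite{LLSSZ}.

\begin{theorem}\label{few}
A flow-admissible signed graph has a nowhere-zero $6$-flow if it has no three vertex-disjoint negative cycles, or if it is $3$-edge-connected and has no six.
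\end{theorem}

These results fall short of the two central problems. We do not prove Bouchet's Conjecture, even for $3$-edge-connected signed graphs, and we do not settle the case $|A|=7$ of Conjecture~\ref{conj} or of the theorem of \cite{BMN}. Also, much of the positive half of Theorem~\ref{main} follows quickly from \cite{DLLLZZ} and \cite{EH}. The groups that need a new argument are those of exponent $4$.

Section~3 gives the counterexamples and the hardness result. Section~4 proves a rounding lemma and deduces Theorem~\ref{few}. The idea of lifting modular flows by matchings comes from Nurse \cite{Nur} and from \cite{EH}, and our use of Tutte's factor theorem follows \cite{EH}. We also apply it to change the modulus, from $3$ to $4$. Section~5 adapts Jaeger's three-tree argument to control signs and completes Theorem~\ref{exceptional}. Section~6 proves Theorem~\ref{main}.

\section{Signed graphs and group flows}

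A \emph{signed graph} is a graph in which each edge is positive or negative. A cycle is \emph{negative} if it has an odd number of negative edges, and a signed graph is \emph{balanced} if it has no negative cycle. \emph{Switching} at a vertex changes the signs of its non-loop edges. It preserves the signs of cycles and the existence of flows, and a balanced signed graph can be switched so that all edges are positive. We write $\delta(X)$ for the set of edges with exactly one end in $X$. An \emph{even subgraph} is a set of edges meeting every vertex an even number of times, with loops counted twice.

An \emph{orientation} gives each half-edge $h$ a direction $\tau(h)=\pm1$. The two halves of a positive edge get opposite values, and those of a negative edge get equal values. For $f:E(G)\to A$, let $\partial f(v)=\sum \tau(h)f(e_h)$, where the sum is over the half-edges $h$ at $v$ and $e_h$ is the edge containing $h$. We call $f$ an \emph{$A$-flow} if $\partial f=0$, and \emph{nowhere-zero} (\emph{nz}) if it never takes the value $0$. A \emph{$k$-flow} is a $\Z$-flow with $|f|<k$. A signed graph is \emph{flow-admissible} if it has an nz $\Z$-flow. By \cite{Bou}, a connected signed graph is flow-admissible if and only if it cannot be switched to have exactly one negative edge and no bridge has a balanced side.

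We use the following results.

\begin{theorem}[DeVos, Li, Lu, Luo, Zhang, Zhang \cite{DLLLZZ}]\label{dl}\
\begin{enumerate}[(a)]
\item Every flow-admissible signed graph has an nz $\Z_2\times\Z_3$-flow $(\phi_2,\phi_3)$ such that the support of $\phi_2$ contains an even number of negative edges.
\item Every signed graph with an nz $\Z_3$-flow has an nz $5$-flow.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cheng, Lu, Luo, Zhang \cite{CLLZ}]\label{cllz}
If $F$ is an even subgraph of a connected signed graph $G$ and $F$ has an even number of negative edges, then $G$ has a $3$-flow whose support contains $F$.
\end{theorem}

\begin{theorem}[Echeverr\'ia, Henderschedt \cite{EH}]\label{eight}
Every flow-admissible signed graph has an nz $8$-flow.
\end{theorem}

Summing $\partial f$ over one side of a bridge gives the following, because an edge inside that side contributes either $0$ or $\pm2$ times its value.

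\begin{observation}\label{bridge}
In any $A$-flow, the value of a bridge lies in $2A$.
\end{observation}

We will repeatedly need $\Z_4$-valued functions whose odd edges are prescribed.

\begin{lemma}\label{four}
Let $H$ be a connected signed graph, let $C$ be an even subgraph, and let $\beta:V(H)\to\{0,2\}\subseteq\Z_4$. Suppose that the number of vertices with $\beta(v)=2$ has the same parity as the number of negative edges in $C$. Then there is $h:E(H)\to\Z_4$ with $\partial h=\beta$ that is odd exactly on $C$.
\end{lemma}

\begin{proof}
Let $h_0$ be $1$ on $C$ and $0$ elsewhere. Then $\partial h_0$ takes values in $\{0,2\}$, and $\sum_v\partial h_0(v)$ is twice the number of negative edges of $C$. So the set $U$ of vertices where $\partial h_0\neq\beta$ has even size. As $H$ is connected, it has a subgraph $J$ whose vertices of odd degree are exactly those of $U$. Add $2$ to $h_0$ on each edge of $J$.
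\end{proof}

\section{Obstructions}

For groups of order at most $5$, an obstruction is given in \cite[Section 4]{BMN}: a flow-admissible signing of the Petersen graph has no nz $A$-flow for any such $A$. The obstruction for larger groups has four vertices. To \emph{hang a loop} at a vertex $v$ is to add a new vertex $v'$, an edge $vv'$, and a negative loop at $v'$.

\begin{proposition}\label{star}
Let $S$ be obtained from a single vertex by hanging three loops. Then $S$ is flow-admissible, but it has no nz $A$-flow when $|2A|\leq 2$.
\end{proposition}

\begin{proof}
Orient the three bridges away from the centre and give them the values $2,2,-4$. Giving each loop half the value of its bridge, with a suitable orientation, yields an nz $\Z$-flow.

In an nz $A$-flow, each bridge has a value in $2A\setminus\{0\}$ by Observation~\ref{bridge}. If $|2A|=1$ there is no such value. If $2A=\{0,s\}$, then $s$ has order $2$ and the boundary at the centre is $3s=s\neq0$.
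\end{proof}

For $\Z_2\times\Z_4$, hanging loops can encode edge-colouring.

\begin{proposition}\label{np}
It is NP-complete to decide whether a flow-admissible signed graph has an nz $\Z_2\times\Z_4$-flow.
\end{proposition}

\begin{proof}
The problem is clearly in NP. It is NP-complete to decide whether a connected bridgeless cubic graph $H$ is $3$-edge-colourable \cite{Hol}, or equivalently whether it has an nz $\Z_2^2$-flow. Make every edge of $H$ positive, and subdivide each edge once or twice so that the number of new vertices is even. Call the result $H'$, and form $G$ by hanging a loop at each new vertex. Then $G$ has at least two negative loops and both sides of each bridge are unbalanced, so $G$ is flow-admissible. Let $A=\Z_2\times\Z_4$ and $s=(0,2)$, so that $2A=\{0,s\}$ and $A/2A\cong\Z_2^2$.

Suppose $f$ is an nz $A$-flow of $G$. Every bridge has value $s$, so the image of $f$ in $A/2A$ is constant along each subdivided edge and defines a flow of $H$. If this flow vanished on an edge, then all three edges at one of its subdividing vertices would have value $s$, which is impossible. So $H$ has an nz $\Z_2^2$-flow.

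Conversely, such a flow gives even subgraphs $C_1,C_2$ that cover $H'$. Apply Lemma~\ref{four} to $H'$ and $C_2$, with $\beta=2$ exactly at the new vertices, to get $h$. Take $(1_{C_1},h)$ on $H'$, the value $s$ on the bridges, and $(0,1)$ on the loops. This is an nz $A$-flow of $G$.
\end{proof}

\section{Rounding}

Let $G$ be a connected oriented signed graph. Suppose we are given integers $\ell(e)<u(e)$ for each edge, and a function $b:V(G)\to\Z$. A \emph{solution} is a function $x:E(G)\to\mathbb{R}$ with $\ell\leq x\leq u$ and $\partial x=b$. We want to turn a real solution $\theta$ into an integer one.

We first normalize the problem. Reverse negative edges where necessary, negating their values and bounds, so that $\tau=1$ on both halves. Replace each positive edge, with value $x$, by a path of two negative edges with $\tau=1$ throughout and values $x$ and $-x$. Negate the bounds on the second edge, and put $b=0$ at the new vertex. Call the resulting signed graph $G'$. Solutions for $G$ and $G'$ correspond, as do negative cycles, and in $G'$ the boundary at a vertex is simply the sum of the values there.

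Call $K\subseteq V(G')$ \emph{deficient} if $G'[K]$ is connected and there is a choice of $x(e)\in\{\ell(e),u(e)\}$ for each $e\in\delta(K)$ such that
\[
b(K)+\sum_{e\in\delta(K)}x(e)\ \text{ is odd}\qquad\text{and}\qquad w(K):=\sum_{e\in\delta(K)}|\theta(e)-x(e)|<1 .
\]

\begin{lemma}\label{round}
Suppose that $b(V(G))$ is even and that there is a real solution $\theta$ but no integer solution. Then there are disjoint deficient sets $K_1,\dots,K_m$ with $\sum_i(1-w(K_i))\geq2$. Each $G'[K_i]$ is unbalanced, and each $\delta(K_i)$ is nonempty.
\end{lemma}

\begin{proof}
Form a multigraph $M$ by replacing each edge $e$ of $G'$ with $c(e)=u(e)-\ell(e)$ parallel copies. Let $t=\theta-\ell$ and $d=b-\partial\ell$, so that $0\le t\le c$ and $\partial t=d$. An integer solution corresponds to a spanning subgraph of $M$ with degrees $d$.

Since there is no such subgraph, Tutte's factor theorem \cite{Tut} gives disjoint vertex sets $S,T$ with
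\[
\eta:=d(S)-d(T)+\sum_{v\in T}\deg_{M-S}(v)-q<0 .
\]
Here $q$ is the number of \emph{odd} components of $M-S-T$, that is, components $K$ for which $d(K)$ plus the number of edges of $M$ from $K$ to $T$ is odd. Counting degrees shows that $\eta\equiv d(V(M))\equiv b(V(G))\pmod 2$, so $\eta\leq-2$.

Let $R$ be the set of vertices outside $S\cup T$. Substituting $d=\partial t$ gives
\[
\eta+q=2\sum_{e\in E(S)}t(e)+2\sum_{e\in E(T)}(c-t)(e)+\sum_{e\in E(S,R)}t(e)+\sum_{e\in E(T,R)}(c-t)(e),
\]
where the sums are over edges of $G'$. Put $x=\ell$ on $E(S,R)$ and $x=u$ on $E(T,R)$. The last two sums then add up to the total of $w(K)$ over the components $K$ of $G'[R]$. Such a component is odd exactly when $b(K)+\sum_{e\in\delta(K)}x(e)$ is odd. So the sum of $1-w(K)$ over the odd components is at least $2$. We keep those with $w(K)<1$.

Let $K$ be one of these. If $\delta(K)=\emptyset$, then $K=V(G')$ and $b(K)$ is even, a contradiction. Suppose $G'[K]$ is balanced. All its edges are negative, so it is bipartite; let $\varepsilon:K\to\{1,-1\}$ be a proper colouring. For $e\in\delta(K)$, write $\varepsilon(e)$ for the colour of its end in $K$. Then
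\[
\sum_{v\in K}\varepsilon(v)b(v)=\sum_{e\in\delta(K)}\varepsilon(e)\theta(e).
\]
Hence the integer $\sum_{v\in K}\varepsilon(v)b(v)-\sum_{e\in\delta(K)}\varepsilon(e)x(e)$ has absolute value at most $w(K)<1$, and so is zero. This contradicts that $K$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
We may assume that $G$ is connected. View the flow of Theorem~\ref{dl}(a) as a $\Z_6$-flow, and represent it by $\phi:E(G)\to\{1,\dots,5\}$. Put $\theta=\phi/6$, $b=\partial\theta$, $\ell=0$ and $u=1$. The function $b$ is integer-valued. Moreover $6b(V(G))=2\sum\pm\phi(e)$, where the sum is over the negative edges. An even number of these terms are odd, so $6b(V(G))$ is divisible by $4$, and $b(V(G))$ is even.

If there is an integer solution $x$, then $\phi-6x$ is an nz $6$-flow. Otherwise take $K_1,\dots,K_m$ from Lemma~\ref{round}. Each edge of $\delta(K_i)$ contributes to $6w(K_i)$ a positive integer with the same parity as its $\phi$-value. The edges with odd $\phi$-value form an even subgraph, so every edge-cut contains an even number of them. Hence $6w(K_i)\in\{2,4\}$. Thus $1-w(K_i)\leq 2/3$, and $m\geq3$. Each $K_i$ contains a negative cycle, so $G$ has three disjoint negative cycles.

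Now let $G$ be $3$-edge-connected. As $m\geq 2$, each $K_i\cap V(G)$ is a nonempty proper subset of $V(G)$, so $|\delta(K_i)|\geq3$. Therefore $6w(K_i)=4$ for each $i$, and $m\geq6$.
\end{proof}

Our second application converts a $\Z_3$-flow into a $\Z_4$-flow.

\begin{lemma}\label{threefour}
Let $G$ be a connected signed graph with an nz $\Z_2\times\Z_3$-flow $(\phi_2,\phi_3)$, and let $F$ be the support of $\phi_2$. Then $G$ has a $\Z_4$-flow $g$ that is nonzero on every edge outside $F$ that is not a bridge. If $e_0$ is any one bridge, we may also require that $g(e_0)\ne0$.
\end{lemma}

\begin{proof}
Call an edge \emph{required} if it is $e_0$, or if it is a non-bridge outside $F$. No bridge lies in $F$, so $\phi_3$ is nonzero on every required edge. Represent $\phi_3$ by $\psi:E(G)\to\{0,1,2\}$, and put $\theta=\frac43\psi$ and $b=\partial\theta$. Every value of $b$ is a multiple of $4$. Use the bounds $[1,3]$ on required edges and $[-2,5]$ on all other edges. An integer solution, reduced modulo $4$, is the flow we want.

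Let $K$ be a deficient set. On an edge that is not required, $\theta$ is at distance at least $2$ from both bounds. So every edge of $\delta(K)$ comes from a required edge. Each contributes at least $1/3$ to $w(K)$, and hence $|\delta(K)|\leq2$. The bounds on these edges are odd and $b(K)$ is even, so $|\delta(K)|=1$. Thus $\delta(K)$ is a bridge of $G'$, which must come from $e_0$, and $K$ contains an end of $e_0$.

It follows that there are at most two disjoint deficient sets, each with $1-w(K)\leq2/3$. By Lemma~\ref{round}, there is an integer solution.
\end{proof}

\section{Three bases and the exceptional groups}

Jaeger \cite{Jae} covered every bridgeless graph by three even subgraphs, using three spanning trees with no common edge. We replace one tree by a tree plus an edge that closes a negative cycle. This lets us choose the sign of one of the even subgraphs.

\begin{lemma}\label{cover}
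Let $H$ be a connected bridgeless signed graph. Then $E(H)$ is the union of three even subgraphs $C_1,C_2,C_3$. If $H$ is unbalanced, the parity of the number of negative edges in $C_3$ can be prescribed.
\end{lemma}

\begin{proof}
The first statement is Jaeger's theorem, so let $H$ be unbalanced. We use induction on $|E(H)|$. Suppose $\{e,e'\}$ is an edge-cut. Switch so that $e$ is positive, and contract $e$. The result is connected, bridgeless and unbalanced. Each of its even subgraphs becomes an even subgraph of $H$, with the same negative edges, when we add $e$ exactly if $e'$ is present. So we may assume that every nonempty edge-cut of $H$ has at least three edges.

Double every edge of $H$, and let $E$ be the new edge set. For $X\subseteq E$, let $c(X)$ be the number of components of $(V(H),X)$. Let $M_1=M_2$ be the cycle matroid on $E$. Let $M_3$ be the binary matroid represented by the incidence matrix, with one extra row marking the negative edges. The rank of $X$ in $M_3$ is $|V(H)|-c(X)$, plus one if $X$ is unbalanced. A base of $M_3$ is therefore a spanning tree together with one edge that closes a negative cycle.

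By the matroid union theorem \cite{Edm}, these three matroids have disjoint bases provided that
\[
|E\setminus X|\geq\sum_{i=1}^3\bigl(r_i(E)-r_i(X)\bigr)\qquad\text{for all }X\subseteq E,
\]
where $r_i$ is the rank function of $M_i$. The right side is at most $3c(X)-2$. If $c(X)\geq2$, then at least six edges of $E$ leave each component, so $|E\setminus X|\geq3c(X)$. If $c(X)=1$, the right side is positive only when $X$ is balanced, and then $X\neq E$. So the condition holds.

We obtain in $H$ three sets $B_1,B_2,B_3$ with no common edge, where $B_1$ and $B_2$ are spanning trees and $B_3$ is a spanning tree plus an edge closing a negative cycle $N$. Let $C_i$ be the symmetric difference of the fundamental cycles of the edges outside $B_i$, with respect to the tree in $B_i$. Then $C_i\supseteq E(H)\setminus B_i$, so the $C_i$ cover $H$. Replacing $C_3$ by its symmetric difference with $N\subseteq B_3$ preserves this containment and changes the parity.
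\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
(i) A bridge has value $0$ by Observation~\ref{bridge}. If there is no bridge, then the three even subgraphs of Lemma~\ref{cover}, taken in each component, give an nz $\Z_2^3$-flow.

(ii) Here $2A=\{0,s\}$, so in an nz flow every bridge has value $s$. Switch a balanced piece so that all its edges are positive, and sum the boundary over its vertices. This shows that it meets an even number of bridges.

For the converse it suffices to take $k=2$. Give every bridge the value $(0,0,2)$. Let $H$ be a piece, and let $\beta(v)\in\Z_4$ be twice the number of bridges at $v$. Choose $C_1,C_2,C_3$ as in Lemma~\ref{cover}, so that the number of negative edges in $C_3$ has the same parity as the number of bridges meeting $H$. When $H$ is balanced this is automatic, since both numbers are even. Lemma~\ref{four} gives a function $h$ with $\partial h=\beta$ that is odd on $C_3$. Use $(1_{C_1},1_{C_2},h)$ on $H$. Doing this for every piece gives an nz flow.

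(iii) Let $G$ be flow-admissible, bridgeless and, without loss, connected. Take $(\phi_2,\phi_3)$ from Theorem~\ref{dl}(a) and $g$ from Lemma~\ref{threefour}. Then $(\phi_2,g)$ is an nz $\Z_2\times\Z_4$-flow. The hardness statement is Proposition~\ref{np}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The conditions $|A|\geq6$ and $|2A|\geq3$ are necessary by Section~3. For sufficiency, we treat the group $\Z_4\times\Z_4$ first and then reduce the remaining groups to known results.

\subsection{The group $\Z_4\times\Z_4$}

\begin{theorem}\label{fourfour}
Every flow-admissible signed graph has an nz $\Z_4\times\Z_4$-flow.
\end{theorem}

\begin{proof}
Put $A=\Z_4\times\Z_4$, and let $G$ be a counterexample with as few edges as possible. We may assume that $G$ is connected. Both sides of each bridge are unbalanced.

Suppose that some bridge $e$ has at least two edges on each side. For $i=1,2$, form $G_i$ by keeping $e$ and its $i$th side, and replacing the other side by a single vertex with a negative loop. Doubling an nz $\Z$-flow of $G$ makes its value on $e$ even, so that the new loop can absorb it. Hence $G_i$ is flow-admissible, and by minimality it has an nz $A$-flow $f_i$. By Observation~\ref{bridge}, $f_1(e)$ and $f_2(e)$ lie in $\{(2,0),(0,2),(2,2)\}$. The automorphisms of $A$ permute these three elements transitively, so we may assume that $f_1(e)=f_2(e)$. The two flows then combine to give an nz $A$-flow of $G$, a contradiction.

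So every bridge has a side consisting of a single vertex with a negative loop. Thus $G$ arises from a connected bridgeless signed graph $H$ by hanging loops. Take $(\phi_2,\phi_3)$ from Theorem~\ref{dl}(a), and let $F$ be the support of $\phi_2$. The set $C=F\cap E(H)$ is an even subgraph of $H$. If $G$ has bridges, fix one of them, $e_0$. Lemma~\ref{threefour} gives a $\Z_4$-flow $g$ that is nonzero on $E(H)\setminus C$ and on $e_0$.

We now construct a second $\Z_4$-flow $h$. Put $h=2$ on every bridge other than $e_0$. Choose $h(e_0)\in\{0,2\}$ so that the number of bridges with value $2$ has the same parity as the number of negative edges in $C$. If there are no bridges, both numbers are even by Theorem~\ref{dl}(a). Give a hanging loop the value $1$ if its bridge has value $2$, and the value $0$ otherwise. By Lemma~\ref{four}, we can extend $h$ over $H$ to a flow that is odd on $C$.

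The flow $(g,h)$ is nonzero on $E(H)$ and on every bridge. It is also nonzero on every hanging loop, since twice the value of the loop equals the value of its bridge. This is a contradiction.
\end{proof}

\subsection{The remaining groups}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove sufficiency. Let $|A|\geq6$, $|A|\neq7$ and $|2A|\geq3$, and let $G$ be a connected flow-admissible signed graph. It is enough to find an nz flow in a subgroup of $A$. Let $m$ be the exponent of $A$, so that $A$ contains $\Z_m$. Since $|2A|\geq 3$, we have $m\geq3$.

If $m\geq8$, reduce the flow of Theorem~\ref{eight} modulo $m$. If $m=6$, use Theorem~\ref{dl}(a).

If $m=4$, then $A\cong\Z_4^a\times\Z_2^c$ with $2^a=|2A|\geq3$. So $a\geq2$, and Theorem~\ref{fourfour} applies.

Finally, let $m\in\{3,5,7\}$. The assumptions on $|A|$ imply that $A$ contains $\Z_m\times\Z_m$. Take $(\phi_2,\phi_3)$ from Theorem~\ref{dl}(a). By Theorem~\ref{cllz}, there is a $3$-flow $f_1$ that is nonzero on the support of $\phi_2$. If $m=3$, then $(f_1\bmod 3,\ \phi_3)$ is an nz flow. If $m\in\{5,7\}$, apply Theorem~\ref{dl}(b) to the support of $\phi_3$ to get a $5$-flow $f_2$ with that support. Then $(f_1,f_2)$, reduced modulo $m$, is an nz $\Z_m\times\Z_m$-flow.
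\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

\bibitem{BMN} A. Brewer Castano, J. McDonald and K. Nurse, Group connectivity of 3-edge-connected signed graphs, arXiv:2306.04151.

\bibitem{CLLZ} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Signed graphs: from modulo flows to integer-valued flows, \emph{SIAM J. Discrete Math.} 32 (2018), 956--965.

\bibitem{DLLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang and Z. Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin. Theory Ser. B} 149 (2021), 198--221.

\bibitem{EH} H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.

\bibitem{Edm} J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 147--153.

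\bibitem{HLLZ} M. Han, J. Li, R. Luo and X. Zhou, Nowhere-zero 9-flows of signed graphs, arXiv:2611.27023.

\bibitem{Hol} I. Holyer, The NP-completeness of edge-coloring, \emph{SIAM J. Comput.} 10 (1981), 718--720.

\bibitem{Jae} F. Jaeger, Flows and generalized coloring theorems in graphs, \emph{J. Combin. Theory Ser. B} 26 (1979), 205--216.

\bibitem{LLSSZ} Y. Lu, R. Luo, M. Schubert, E. Steffen and C.-Q. Zhang, Flows on signed graphs without long barbells, \emph{SIAM J. Discrete Math.} 34 (2020), 2166--2182.

\bibitem{Nur} K. Nurse, Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs, arXiv:2601.05692.

\bibitem{Sey} P. D. Seymour, Nowhere-zero 6-flows, \emph{J. Combin. Theory Ser. B} 30 (1981), 130--135.

\bibitem{Tut} W. T. Tutte, The factors of graphs, \emph{Canad. J. Math.} 4 (1952), 314--328.

\end{thebibliography}

\end{document}
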